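\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=false]{hyperref}

\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\GFHN}{\textup{(\textbf{GFHN})}}
\newcommand{\UU}{\textup{(\textbf{U})}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title[Stochastic bidomain model: a short proof]
{A short existence proof for the stochastically forced cardiac bidomain model}
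\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bendahmane and Karlsen proved that the cardiac bidomain system with
multiplicative noise has a weak martingale solution. We give a short proof of
this theorem, which also removes the moment assumptions on the initial data.
The system is written as a sequence of scalar It\^o equations, and the
portmanteau theorem shows that each of them passes to the limit. One energy
estimate suffices, and no almost sure representation theorem is used. The same
argument yields a unique pathwise solution under a condition on the membrane
kinetics that is weaker than the one used implicitly in the original proof.
An example shows that this condition cannot be omitted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
The bidomain model \cite{Tung} treats heart muscle as two interpenetrating
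conductors, with potentials $u_i$ inside the cells and $u_e$ outside. The
difference $v=u_i-u_e$ and a gating variable $w$ determine the ionic current
across the cell membrane. Since ion channels open and close at random,
Bendahmane and Karlsen \cite{BK} added multiplicative noise to the equations for
$v$ and $w$. Their main existence theorem \cite[Theorem 4.4]{BK} provides a weak
martingale solution, and our aim is to prove it in a simpler way. All statements
about \cite{BK} refer to its arXiv version.

\subsection{Deterministic bidomain equations}
The system has two equations for $u_i,u_e$, but only the time derivative of
their difference occurs in it. One remedy for this degeneracy is to add small
multiples of $\partial_tu_i$ and $\partial_tu_e$ \cite{BK06}. Another is to
express $u_i,u_e$ through $v$, which leaves a coercive nonlocal operator acting
on $v$ alone; see Colli Franzone and Savar\'e \cite{CS} and Bourgault,
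Coudi\`ere, and Pierre \cite{BCP}. We use the second. Uniqueness for kinetics
containing the product $vw$ is studied in \cite{KW}.

\subsection{Stochastic model \& main results}
The proof in \cite{BK} uses the first remedy and the stochastic compactness
method \cite{Ben,FG}. It establishes higher moment bounds and time translation
estimates, and applies the Skorokhod--Jakubowski theorem \cite{Jak} on a
nonmetrizable path space. It then recovers the approximate equations on the new
probability space, passes to the limit with the help of a convergence lemma for
stochastic integrals \cite{DGT}, and proves time continuity separately. Later
papers \cite{HHS,KMS} use the bidomain operator, but for additive noise, which
can be removed by a change of unknown. The general theory of locally monotone
equations \cite{LR,RSZ} requires monotonicity hypotheses that the existence
theorem does not make.

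None of these steps is needed here. Our argument has three parts.
\begin{enumerate}
\item In a basis of bounded functions, the model is a sequence of scalar It\^o
equations. A Faedo--Galerkin approximation satisfies the first $n$ of them
exactly.
\item One supermartingale bounds the energy in probability. Under this bound
each coordinate is tight in $C([0,T])$, and the coefficients are continuous for
coordinatewise convergence.
\item On a compact set of paths, an It\^o integral is uniformly close in
probability to a Riemann sum. The requirement that an equation hold up to $\eps$,
with this sum in place of the integral, defines a closed set. The portmanteau
theorem transfers it to the limit.
\end{enumerate}
Apart from textbook facts, the existence proof uses no outside result.

The ingredients have precedents. Obtaining strong convergence from convergence
of coordinates is Hopf's device \cite{Hopf}. Identifying a limiting stochastic
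integral by discretizing or smoothing its integrand goes back to Skorokhod
\cite{Sko}; see also \cite{KP,Ben,DGT}. Hofmanov\'a and Seidler \cite{HS} avoid
almost sure representations in finite dimensions, using martingale identities.
Our contribution is the short route that these ideas give when combined.

The paper \cite{BK} also states that there is a unique pathwise solution under
the same hypotheses \cite[Theorem 4.6]{BK}. Its proof uses a one-sided Lipschitz
inequality that does not follow from those hypotheses. We show that the statement
is false as printed, and we prove it under a condition weaker than that
inequality. For this part we use an It\^o formula from \cite{GS}, an exponential
weight as in \cite{Sch}, and the argument of Gy\"ongy and Krylov \cite{GK}.

Sections \ref{sec:model} and \ref{sec:stoch} contain the assumptions and tools,
and Section \ref{sec:defsol} the results. Martingale solutions are constructed in
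Sections \ref{sec:approx} and \ref{sec:conv}. Sections \ref{sec:uniq} and
\ref{sec:path} treat pathwise solutions. The example is in Section
\ref{sec:example}, on which no other proof depends.

\section{Stochastic bidomain model}\label{sec:model}

Let $\Om\subset\R^3$ be bounded and open, with a piecewise smooth boundary
divided into regular parts $\Sigma_N$ and $\Sigma_D\ne\emptyset$. On
$\Om_T=\Om\times(0,T)$ we consider
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
&dv-\nabla\cdot(M_i\nabla u_i)\,dt+I(v,w)\,dt=\eta(v)\,dW^v,\\
&dv+\nabla\cdot(M_e\nabla u_e)\,dt+I(v,w)\,dt=\eta(v)\,dW^v,\\
&dw=H(v,w)\,dt+\sigma(v)\,dW^w,\qquad v=u_i-u_e.
\end{aligned}\right.
\end{equation}
For $j=i,e$, the potential $u_j$ vanishes on $\Sigma_D$ and the flux
$M_j\nabla u_j$ has zero normal component on $\Sigma_N$. The conductivities
satisfy, for some $m>0$,
\begin{equation}\label{eq:matrix}
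M_j\in L^\infty(\Om;\R^{3\times3}),\qquad
\xi^\top M_j(x)\xi\ge m\abs{\xi}^2\quad(\xi\in\R^3,\ \text{a.e.\ }x).
\end{equation}
The kinetics are those of \cite{BK}, except that we impose no signs on $I_2$ and
$c_H$.
\begin{itemize}
\item \GFHN: We have $I(v,w)=I_1(v)+I_2(v)w$ and $H(v,w)=h(v)+c_Hw$, where
$I_1,h\in C^1(\R)$, $I_2$ is affine, $c_H\in\R$, and for some $c,C>0$,
\[
\abs{I_1(v)}\le C(1+\abs{v}^3),\quad I_1(v)v\ge cv^4-Cv^2,\quad
\abs{h(v)}\le C(1+\abs{v}).
\]
\end{itemize}
Here and below, $c,C$ are positive constants that may change from line to line.
By Young's inequality, \GFHN{} gives
\begin{equation}\label{eq:dissip}
wH(v,w)-vI(v,w)\le-cv^4+C(1+v^2+w^2).
\end{equation}
For pathwise solutions only, we add the following condition.
\begin{itemize}
\item \UU: There is $\lambda>0$ such that
$h'(v)^2\le\lambda\,(I_1'(v)+\lambda)$ for all $v\in\R$.
\end{itemize}

Write $\norm{\cdot}_p$ for the norm of $L^p=L^p(\Om)$. Let $V=H^1_D(\Om)$ be the
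closure in $H^1(\Om)$ of
$\cD=\{\varphi\in C^\infty(\R^3):\varphi|_{\Sigma_D}=0\}$. We use only three
consequences of the geometry, all of which are also used in \cite{BK}:
$\norm{v}_V:=\norm{\nabla v}_2$ is an equivalent norm on $V$, the space $V$
embeds in $L^6$, and it embeds compactly in $L^2$.

We recall the bidomain operator \cite{BCP}. Define $A_j:V\to V^*$ by
$\langle A_ju,\varphi\rangle=\int_\Om M_j\nabla u\cdot\nabla\varphi\,dx$. By the
Lax--Milgram lemma, $A_i+A_e$ is invertible. Hence for $v\in V$ the equations
$u_i-u_e=v$ and $A_iu_i+A_eu_e=0$ have exactly one solution,
\begin{equation}\label{eq:potentials}
u_i=(A_i+A_e)^{-1}A_ev,\qquad u_e=u_i-v.
\end{equation}
Set $Av:=A_iu_i=-A_eu_e$. Then $A:V\to V^*$ is linear and bounded, and
\begin{equation}\label{eq:coercive}
\langle Av,v\rangle=\langle A_iu_i,u_i\rangle+\langle A_eu_e,u_e\rangle
\ge\tfrac m2\norm{v}_V^2.
\end{equation}

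\section{Stochastic framework}\label{sec:stoch}

A \emph{stochastic basis} $\cS=(D,\cF,\{\cF_t\}_{t\in[0,T]},P,W)$ is a filtered
probability space satisfying the usual conditions, together with a sequence
$W=(W_k)_{k\ge1}$ of independent $\{\cF_t\}$-Brownian motions. The cylindrical
processes $W^v$ and $W^w$ have components $W_{2k-1}$ and $W_{2k}$, respectively.
Thus
\[
\eta(v)\,dW^v=\sum_k\eta_k(v)\,dW_{2k-1},\qquad
\sigma(v)\,dW^w=\sum_k\sigma_k(v)\,dW_{2k}.
\]
For $\beta=\eta,\sigma$, the functions $\beta_k:\R\to\R$ are assumed to satisfy
\begin{equation}\label{eq:noise}
\sum_k\abs{\beta_k(r)}^2\le C(1+r^2),\qquad
\sum_k\abs{\beta_k(r)-\beta_k(r')}^2\le C\abs{r-r'}^2.
\end{equation}

We need two elementary inequalities. Let $g$ be predictable, with paths in
$L^2(0,T;\ell^2)$, and write $g\cdot dW=\sum_kg_k\,dW_k$. Stopping when
$\int_0^t\abs{g}^2ds$ exceeds $\delta^2$ and using the It\^o isometry, we get
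\begin{equation}\label{eq:cheb}
P\Bigl(\Bigl|\int_0^tg\cdot dW\Bigr|>\eps,\
\norm{g}_{L^2(0,T;\ell^2)}\le\delta\Bigr)\le\frac{\delta^2}{\eps^2}.
\end{equation}
Next, let $Y\ge0$ be a continuous semimartingale with $dY\le\theta Y\,dt+dM$,
where $M$ is a continuous local martingale and $\theta\ge0$ is predictable with
integrable paths. Put $\rho(t)=\exp(-\int_0^t\theta\,ds)$. Then
$0\le\rho Y\le Y(0)+\int_0^\cdot\rho\,dM$. The right side is a nonnegative local
martingale, hence a supermartingale on each event $\{Y(0)\le k\}$. Therefore
\begin{equation}\label{eq:max}
P\Bigl(\sup_{t}\rho(t)Y(t)>R\Bigm|\cF_0\Bigr)\le\frac{Y(0)}{R},\qquad
\E[\rho(t)Y(t)]\le\E[Y(0)].
\end{equation}

Our only path space is
\[
\cC=C([0,T])^{\mathbb N}
\]
with the product topology, which is given by a complete separable metric $d$.
We use Prokhorov's theorem, and the portmanteau inequality
$\mu(Z)\ge\limsup_n\mu_n(Z)$ for closed $Z$ and $\mu_n\to\mu$ weakly. We also use
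Kolmogorov's criterion: continuous real processes $y^n$ with tight initial
values and $\E\abs{y^n(t)-y^n(s)}^4\le C\abs{t-s}^2$ are tight in $C([0,T])$.
All three can be found in \cite{Kal}.

\begin{lem}[limit basis]\label{lem:basis}
Let $Y^j$ be adapted processes on $\cS$ whose laws on $\cC$ are tight. Then there
are a stochastic basis $\tilde\cS$ and an adapted process $\tilde Y$ on it such
that $(Y^j,W)\to(\tilde Y,\tilde W)$ in law along a subsequence.
\end{lem}

\begin{proof}
Equip $\cC\times\cC$ with a limit law given by Prokhorov's theorem. Let
$(\tilde Y,\tilde W)$ be the identity map, and take the usual augmentation of the
filtration it generates. Clearly $\tilde W$ has the law of $W$. For each $s$, the
variables $(Y^j,W)|_{[0,s]}$ and $(W-W(s))|_{[s,T]}$ are independent. They are
continuous functions of $(Y^j,W)$, so they remain independent in the limit. Since
$\tilde W$ is continuous, its increments are also independent of the past in the
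augmented filtration.
\end{proof}

\section{Notion of solution and main results}\label{sec:defsol}

The following notions are those of \cite[Definitions 4.1 and 4.5]{BK}, with the
test functions suppressed.

\begin{defi}[weak solutions]\label{def:sol}
A weak solution on a stochastic basis $\cS$ is a collection $(u_i,u_e,v,w)$ with
these properties.
\begin{enumerate}
\item Almost surely, $u_i,u_e\in L^2(0,T;V)$ and $v=u_i-u_e\in L^4(\Om_T)$.
\item The processes $v,w$ are adapted in $L^2$ and predictable in $V^*$, and
their paths lie a.s.\ in $L^\infty(0,T;L^2)\cap C([0,T];V^*)$.
\item Almost surely, for all $t\in[0,T]$,
\begin{equation}\label{eq:weak}
\begin{aligned}
v(t)+\int_0^t\bigl(A_iu_i+I(v,w)\bigr)ds&=v(0)+\int_0^t\eta(v)\,dW^v
&&\text{in }V^*,\\
v(t)+\int_0^t\bigl(-A_eu_e+I(v,w)\bigr)ds&=v(0)+\int_0^t\eta(v)\,dW^v
&&\text{in }V^*,\\
w(t)-\int_0^tH(v,w)\,ds&=w(0)+\int_0^t\sigma(v)\,dW^w&&\text{in }L^2.
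\end{aligned}
\end{equation}
\end{enumerate}
A weak martingale solution with initial laws $\mu_{v_0},\mu_{w_0}$ is a
stochastic basis together with a weak solution on it for which $v(0)$ and $w(0)$
have these laws.
\end{defi}

\begin{thm}[existence of weak martingale solution]\label{thm:martingale}
Assume \GFHN, \eqref{eq:matrix}, and \eqref{eq:noise}. For all Borel probability
measures $\mu_{v_0},\mu_{w_0}$ on $L^2(\Om)$, the system \eqref{eq:system} has a
weak martingale solution with these initial laws.
\end{thm}

This contains \cite[Theorem 4.4]{BK}, where the initial laws must also have
moments of some order $q_0>9/2$.

\begin{thm}[existence and uniqueness of weak solution]\label{thm:pathwise}
Assume \GFHN, \eqref{eq:matrix}, \eqref{eq:noise}, and \UU. On every stochastic
basis, and for all $\cF_0$-measurable $L^2$-valued $v_0,w_0$, there is a unique
weak solution with $v(0)=v_0$ and $w(0)=w_0$.
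\end{thm}

Uniqueness means that $v,w$ are determined a.s.\ for all $t$, and $u_i,u_e$ as
elements of $L^2(0,T;V)$. Condition \UU{} does not appear in
\cite[Theorem 4.6]{BK}, but it cannot be dropped.

\begin{thm}[nonuniqueness without \UU]\label{thm:example}
Let $\Om$ be the unit ball, $\Sigma_D=\partial\Om$, $M_i=M_e=2\,\mathrm{Id}$, and
$\eta=\sigma=h=0$. Let $I_2$ and $c_H$ be arbitrary. There are a smooth $I_1$
satisfying \GFHN{} and a deterministic $v_0\in L^2$ for which two different weak
solutions have the initial value $(v_0,0)$.
\end{thm}

\begin{rem}
Condition \UU{} holds whenever $I_1$ is a cubic as in \GFHN{} and $h$ is
Lipschitz. This includes the FitzHugh--Nagumo and Rogers--McCulloch models. It
also follows from the inequality used in the proofs of
\cite[Lemma 5.2 and Theorem 7.2]{BK}, which is the case $\mu=1$ of
\[
\delta H\,\delta w-\mu\,\delta I\,\delta v
\le K\bigl(\abs{\delta v}^2+\abs{\delta w}^2\bigr),\qquad\mu>0.
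\]
Here $\delta$ denotes the increment between two arbitrary points of $\R^2$.
Indeed, infinitesimal increments in the direction $(1,b)$ give
\[
(K-c_H)b^2-\bigl(h'(v)-\mu I_2(v)\bigr)b+K+\mu I_1'(v)+\mu I_2'\,w\ge0.
\]
As $w$ is arbitrary, $I_2$ is constant. As $b$ is arbitrary, taking $K>c_H$ we
get $(h'-\mu I_2)^2\le4(K-c_H)(K+\mu I_1')$, which implies \UU.
\end{rem}

\section{Construction of approximate solutions}\label{sec:approx}

Applying the Gram--Schmidt process to a countable dense subset of $\cD$, we
obtain an orthonormal basis $(e_l)$ of $L^2$ that consists of bounded functions
and whose span is dense in $V$. The vectors $\phi_{2l-1}=(e_l,0)$ and
$\phi_{2l}=(0,e_l)$ form an orthonormal basis of $\bH=L^2\times L^2$, whose norm
we write as $\norm{\cdot}$. For $X=(v,w)\in V\times L^2$, set
\[
b_{2l-1}(X)=-\langle Av,e_l\rangle-\int_\Om I(v,w)e_l\,dx,\qquad
b_{2l}(X)=\int_\Om H(v,w)e_l\,dx.
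\]
For $X\in\bH$, put $G_{2k-1}(X)=(\eta_k(v),0)$ and $G_{2k}(X)=(0,\sigma_k(v))$,
and let $g_l(X)\in\ell^2$ have components $(G_k(X),\phi_l)_\bH$, $k\ge1$. By
\eqref{eq:noise},
\begin{equation}\label{eq:g}
\sum_l\abs{g_l(X)}^2\le C(1+\norm{X}^2),\qquad
\abs{g_l(X)-g_l(X')}\le C\norm{v-v'}_2.
\end{equation}
Since $e_l$ is bounded and $\norm{v}_3^3\le\norm{v}_2\norm{v}_4^2$, we also have
\begin{equation}\label{eq:b}
\abs{b_l(X)}\le C_l(1+\norm{X})\bigl(1+\norm{v}_V+\norm{v}_4^2\bigr).
\end{equation}

We identify a path $X=(v,w):[0,T]\to\bH$ with the sequence of its coordinates
$x_l=(X,\phi_l)_\bH$, and define its energy by
\[
\cE_t(X)=\sup_{s\le t}\norm{X(s)}^2+\int_0^t\bigl(\norm{v}_V^2+\norm{v}_4^4\bigr)ds.
\]
Let $\cB_R\subset\cC$ be the set of paths with continuous coordinates and
$\cE_T\le R$. An element of $\cC$ has \emph{finite energy} if it lies in some
$\cB_R$.

\begin{lem}[scalar form of the model]\label{lem:scalar}
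The weak solutions on $\cS$ correspond one-to-one, through
\eqref{eq:potentials}, to the adapted processes $X=(v,w)$ with paths in $\cC$
that a.s.\ have finite energy and satisfy, for each $l$ and $t$,
\begin{equation}\label{eq:scalar}
x_l(t)=x_l(0)+\int_0^tb_l(X)\,ds+\int_0^tg_l(X)\cdot dW\qquad\text{a.s.}
\end{equation}
\end{lem}

\begin{proof}
Given a weak solution, subtract the first two equations in \eqref{eq:weak}. This
gives $A_iu_i+A_eu_e=0$ for a.e.\ $t$. So \eqref{eq:potentials} holds and
$A_iu_i=-A_eu_e=Av$, and testing with $e_l$ yields \eqref{eq:scalar}.

Conversely, let $X$ be as stated and define $u_i,u_e$ by \eqref{eq:potentials}.
The process $X=\sum_lx_l\phi_l$ is predictable in $\bH$, being a pointwise limit
of continuous adapted processes. Finite energy gives
\[
Av\in L^2(0,T;V^*),\quad I(v,w)\in L^{4/3}(\Om_T)\subset L^1(0,T;V^*),\quad
H(v,w)\in L^2(\Om_T).
\]
Together with \eqref{eq:noise}, this shows that all integrals in \eqref{eq:weak}
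exist and are continuous in $t$. By continuity, \eqref{eq:scalar} holds a.s.\ for
all $l$ and $t$ at once, and \eqref{eq:weak} follows by density. Finally,
\eqref{eq:weak} shows that $v,w\in C([0,T];V^*)$.
\end{proof}

From now on we call such an $X$ a \emph{solution}.

Fix a stochastic basis $\cS$ and an $\cF_0$-measurable $X_0=(v_0,w_0)$ in $\bH$.
The Faedo--Galerkin approximation $X^n=(v^n,w^n)=\sum_{l\le n}x^n_l\phi_l$ is
defined by the equations \eqref{eq:scalar} with $l\le n$, and
$x_l^n(0)=(X_0,\phi_l)_\bH$. This is an SDE in $\R^n$. Its coefficients are
locally Lipschitz, by \eqref{eq:g} and because $I,H$ are $C^1$ and the $e_l$ are
bounded. It therefore has a unique continuous adapted solution up to an explosion
time; see, e.g., \cite[Chapter 7]{DZ}.

\section{Convergence of approximate solutions}\label{sec:conv}

\subsection{Basic a priori estimate}

\begin{lem}[energy]\label{lem:energy}
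The process $X^n$ does not explode, and
\[
\sup_nP(X^n\notin\cB_R)\le\E\bigl[\min\{1,\,C(1+\norm{X_0}^2)/R\}\bigr]
\longrightarrow0\qquad(R\to\infty).
\]
\end{lem}

\begin{proof}
Before explosion, It\^o's formula in $\R^n$ gives
\[
d\norm{X^n}^2=\Bigl(-2\langle Av^n,v^n\rangle
+2\int_\Om(w^nH-v^nI)\,dx+\sum_{l\le n}\abs{g_l(X^n)}^2\Bigr)dt+dM,
\]
where $M$ is a local martingale and $H,I$ are evaluated at $(v^n,w^n)$. By
\eqref{eq:coercive}, \eqref{eq:dissip}, and \eqref{eq:g}, the process
\[
Y(t)=1+\norm{X^n(t)}^2+c\int_0^t\bigl(\norm{v^n}_V^2+\norm{v^n}_4^4\bigr)ds
\]
satisfies $dY\le CY\,dt+dM$, with $c,C$ independent of $n$. Apply \eqref{eq:max}
to $Y$ stopped when $\norm{X^n}$ first exceeds $k$, and let $k\to\infty$. Since
$\norm{X^n(0)}\le\norm{X_0}$ and $\cE_t(X^n)\le C\sup_{s\le t}Y(s)$, both claims
follow.
\end{proof}

\subsection{Continuity and tightness}

The next lemma is deterministic.

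\begin{lem}[continuity at bounded energy]\label{lem:cont}
The set $\cB_R$ is closed in $\cC$. For all $l$ and $t$, the maps
\[
X\mapsto\int_0^tb_l(X)\,ds\in\R,\qquad X\mapsto g_l(X)\in L^2(0,T;\ell^2)
\]
are continuous on $\cB_R$.
\end{lem}

\begin{proof}
Let $X^j=(v^j,w^j)\in\cB_R$ converge in $\cC$. For each $t$, the sequence
$X^j(t)$ is bounded in $\bH$ and its coordinates converge. So the limit is a path
$X=(v,w)$ in $\bH$, with $X^j(t)\weak X(t)$ for every $t$. The energy bound then
gives $w^j\weak w$ in $L^2(\Om_T)$, and $v^j\weak v$ in $L^2(0,T;V)$ and in
$L^4(\Om_T)$. By lower semicontinuity, $X\in\cB_R$.

Let $\Pi_N$ be the projection of $L^2$ onto the span of $e_1,\dots,e_N$. Since
$V\subset L^2$ is compact, $\kappa_N:=\norm{1-\Pi_N}_{V\to L^2}\to0$. We have
\[
\norm{v^j-v}_{L^2(\Om_T)}\le\norm{\Pi_N(v^j-v)}_{L^2(\Om_T)}+2\kappa_N\sqrt R.
\]
Letting $j\to\infty$ and then $N\to\infty$, we find $v^j\to v$ in $L^2(\Om_T)$.
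By \eqref{eq:g}, this proves the claim for $g_l$.

Interpolation with the $L^4$ bound gives $v^j\to v$ in $L^3(\Om_T)$. The growth
conditions in \GFHN{} now imply $I_1(v^j)\to I_1(v)$ in $L^1(\Om_T)$, while
$I_2(v^j)\to I_2(v)$ and $h(v^j)\to h(v)$ in $L^2(\Om_T)$. The weakly convergent
factors $Av^j$ and $w^j$ enter $b_l$ linearly, and the basis functions are
bounded. This proves the claim for $b_l$.
\end{proof}

\begin{lem}[tightness]\label{lem:tight}
For every $\eps>0$ there are $R$ and a compact set $\cK\subset\cB_R$ such that
$P(X^n\in\cK)\ge1-\eps$ for all $n$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:energy}, choose $R$ with $P(X^n\notin\cB_R)\le\eps/2$ for all
$n$. Let $\tau=T\wedge\inf\{t:\cE_t(X^n)>R\}$. By \eqref{eq:g} and \eqref{eq:b},
both $\int_0^\tau\abs{b_l(X^n)}^2ds$ and $\abs{g_l(X^n(s))}$, $s<\tau$, are
bounded by a constant $C_{l,R}$. The Cauchy--Schwarz and
Burkholder--Davis--Gundy inequalities give
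\[
\E\abs{x_l^n(t\wedge\tau)-x_l^n(s\wedge\tau)}^4\le C_{l,R}\abs{t-s}^2,
\]
and $\abs{x_l^n(0)}\le\norm{X_0}$. By Kolmogorov's criterion, there is a compact
set $\cK_l\subset C([0,T])$ that contains $x_l^n(\cdot\wedge\tau)$ with
probability at least $1-2^{-l-1}\eps$, for every $n$. Since $\tau=T$ when
$X^n\in\cB_R$, we may take $\cK=\cB_R\cap\prod_l\cK_l$. This set is compact
because $\cB_R$ is closed.
\end{proof}

\subsection{Passing to the limit}

\begin{lem}[limits in law are solutions]\label{lem:limit}
Let $\tilde X$ be an adapted process with paths in $\cC$ on a stochastic basis
$\tilde\cS$. If $(X^n,W)\to(\tilde X,\tilde W)$ in law along some sequence
$n\to\infty$, then $\tilde X$ is a solution on $\tilde\cS$.
\end{lem}

\begin{proof}
Fix $l,t$ and $\eps>0$, and take $\cK$ from Lemma \ref{lem:tight}. By the
portmanteau inequality, $\tilde P(\tilde X\in\cK)\ge1-\eps$. As $\eps$ is
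arbitrary, $\tilde X$ has finite energy a.s.

For $r\in\mathbb N$, divide $(0,T]$ into $r$ equal intervals. Given
$g\in L^2(0,T;\ell^2)$, define $\pi_rg$ by keeping the first $r$ components of $g$
and replacing them on each interval by their mean over the preceding interval (by
zero on the first). The maps $\pi_r$ are linear contractions. They converge
strongly to the identity, as one checks for continuous $g$ with finitely many
nonzero components. The convergence is thus uniform on the set $g_l(\cK)$, which
is compact by Lemma \ref{lem:cont}:
\[
\delta_r:=\sup_{X\in\cK}\norm{g_l(X)-\pi_rg_l(X)}_{L^2(0,T;\ell^2)}
\longrightarrow0.
\]
Put
\[
N(X)=x_l(t)-x_l(0)-\int_0^tb_l(X)\,ds,\qquad
J_r(X,W)=\int_0^t\pi_rg_l(X)\cdot dW.
\]
Here $J_r$ is a finite sum of means of $g_l(X)$ multiplied by increments of $W$.
By Lemma \ref{lem:cont}, both $N$ and $J_r$ are continuous on $\cK\times\cC$.
Hence the set
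\[
Z=\bigl\{(X,W)\in\cK\times\cC:\abs{N(X)-J_r(X,W)}\le\eps\bigr\}
\]
is closed.

If $X$ is an adapted process of finite energy on any stochastic basis, then
$\pi_rg_l(X)$ is predictable and $J_r(X,W)$ is its It\^o integral. So
\eqref{eq:cheb} gives
\begin{equation}\label{eq:riemann}
P\Bigl(X\in\cK,\ \Bigl|\int_0^tg_l(X)\cdot dW-J_r(X,W)\Bigr|>\eps\Bigr)
\le\frac{\delta_r^2}{\eps^2}.
\end{equation}
For $n\ge l$ we have $N(X^n)=\int_0^tg_l(X^n)\cdot dW$. By \eqref{eq:riemann},
\[
P\bigl((X^n,W)\in Z\bigr)\ge1-\eps-\delta_r^2/\eps^2.
\]
Since $Z$ is closed, the same bound holds for $(\tilde X,\tilde W)$. Applying
\eqref{eq:riemann} once more, now on $\tilde\cS$, we obtain
\[
\tilde P\Bigl(\Bigl|N(\tilde X)-\int_0^tg_l(\tilde X)\cdot d\tilde W\Bigr|>2\eps\Bigr)
\le\eps+\frac{2\delta_r^2}{\eps^2}.
\]
Let $r\to\infty$ and then $\eps\to0$. This is \eqref{eq:scalar}.
\end{proof}

\subsection{Concluding the proof of Theorem \ref{thm:martingale}}
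Choose $\cS$ and $X_0$ so that $X_0$ has law $\mu_{v_0}\otimes\mu_{w_0}$. By
Lemmas \ref{lem:tight} and \ref{lem:basis}, a subsequence of $(X^n,W)$ converges
in law to a pair $(\tilde X,\tilde W)$ on some stochastic basis, with $\tilde X$
adapted. By Lemmas \ref{lem:limit} and \ref{lem:scalar}, $\tilde X$ defines a
weak solution. Finally, $\tilde X(0)$ has the law of $X_0$, because
$x_l^n(0)=(X_0,\phi_l)_\bH$ for $n\ge l$. \qed

\begin{rem}
If $\E\norm{X_0}^2<\infty$, the second inequality in \eqref{eq:max} gives
$\E\norm{X^n(t)}^2\le C$. This bound passes to the limit by lower semicontinuity.
The stochastic integrals in \eqref{eq:weak} are then square integrable
martingales, as in \cite{BK}.
\end{rem}

\section{Uniqueness of weak (pathwise) solutions}\label{sec:uniq}

We use the following case of \cite[Theorem 2.1]{GS}, for the spaces $V$ and $L^4$
with exponents $2$ and $4$. Let $v$ be adapted and weakly continuous in $L^2$,
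with paths in $L^2(0,T;V)\cap L^4(\Om_T)$. Suppose that
\[
v(t)=\int_0^t(f_1+f_2)\,ds+\sum_k\int_0^t\beta_k\,dW_k\qquad\text{in }V^*,
\]
where $f_1,f_2,(\beta_k)$ are predictable, with paths in $L^2(0,T;V^*)$,
$L^{4/3}(\Om_T)$, and $L^2(\Om_T;\ell^2)$, respectively. Then
\begin{equation}\label{eq:ito}
\norm{v(t)}_2^2=\int_0^t\Bigl(2\langle f_1+f_2,v\rangle
+\sum_k\norm{\beta_k}_2^2\Bigr)ds+2\sum_k\int_0^t(v,\beta_k)_{L^2}\,dW_k.
\end{equation}

\begin{lem}[pathwise uniqueness]\label{lem:uniq}
Under the assumptions of Theorem \ref{thm:pathwise}, two solutions
$(\bar v,\bar w)$ and $(\hat v,\hat w)$ on the same basis with the same initial
value coincide a.s.
\end{lem}

\begin{proof}
Put $v=\bar v-\hat v$ and $w=\bar w-\hat w$, and let $\delta$ denote the
difference of a function at the two solutions. The Cauchy--Schwarz inequality and
\UU{} give, pointwise,
\[
\abs{\delta h}^2\le v\int_{\hat v}^{\bar v}h'(r)^2\,dr
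\le\lambda v\,\delta I_1+\lambda^2v^2.
\]
Hence $w\,\delta h-v\,\delta I_1\le\lambda v^2+\lambda w^2/4$. Since
$\delta I=\delta I_1+I_2'\,\bar wv+I_2(\hat v)w$, it follows that
\[
w\,\delta H-v\,\delta I\le C(v^2+w^2)+C\abs{\bar w}v^2+\abs{I_2(\hat v)vw}.
\]
By H\"older's and Young's inequalities and $V\subset L^6$,
\begin{align*}
C\int_\Om\abs{\bar w}v^2dx
&\le C\norm{\bar w}_2\norm{v}_2^{1/2}\norm{v}_V^{3/2}
\le\tfrac m4\norm{v}_V^2+C\norm{\bar w}_2^4\norm{v}_2^2,\\
\int_\Om\abs{I_2(\hat v)vw}dx
&\le\norm{I_2(\hat v)}_4\norm{v}_4\norm{w}_2
\le\tfrac m4\norm{v}_V^2+C(1+\norm{\hat v}_4^2)\norm{w}_2^2.
\end{align*}
Apply \eqref{eq:ito} to $v$, and the ordinary It\^o formula in $L^2$ to $w$. In
view of \eqref{eq:coercive} and \eqref{eq:noise}, the process
$Y=\norm{v}_2^2+\norm{w}_2^2$ satisfies
\[
dY\le\theta Y\,dt+dM,\qquad
\theta=C\bigl(1+\norm{\bar w}_2^4+\norm{\hat v}_4^2\bigr),
\]
with a local martingale $M$. Finite energy gives $\theta\in L^1(0,T)$ a.s. Since
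$Y(0)=0$, \eqref{eq:max} shows that $Y\equiv0$ a.s.
\end{proof}

\section{Existence of weak (pathwise) solution}\label{sec:path}

\begin{proof}[Proof of Theorem \ref{thm:pathwise}]
Uniqueness follows from Lemmas \ref{lem:scalar} and \ref{lem:uniq}. For
existence we argue as in \cite{GK}. Construct $X^n$ on the given basis, and take
any two sequences $n_j,n_j'\to\infty$. The pairs $(X^{n_j},X^{n_j'})$ are tight
in $\cC\times\cC\cong\cC$. By Lemma \ref{lem:basis}, a subsequence of
$(X^{n_j},X^{n_j'},W)$ converges in law to an adapted triple
$(\bar X,\hat X,\tilde W)$ on some stochastic basis. By Lemma \ref{lem:limit},
both $\bar X$ and $\hat X$ are solutions on that basis. They have the same
initial value, so they coincide by Lemma \ref{lem:uniq}. Thus
$d(X^{n_j},X^{n_j'})\to0$ in probability along the subsequence.

It follows that $(X^n)$ is Cauchy in probability in the complete space $\cC$. Its
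limit $X$ is adapted on the given basis, and $X(0)=X_0$. By Lemma
\ref{lem:limit} with $\tilde\cS=\cS$, it is a solution.
\end{proof}

\section{An example of nonuniqueness}\label{sec:example}

We prove Theorem \ref{thm:example}. There $A=-\Delta$, and $(v,0)$ is a solution
whenever $v$ is a finite energy solution of
\begin{equation}\label{eq:heat}
v_t-\Delta v+f(v)=0,\qquad v|_{\partial\Om}=0,\qquad f:=I_1.
\end{equation}
Our $f$ will be smooth with $f(r)r\ge0$. So for bounded data, \eqref{eq:heat} has
a unique bounded solution, which obeys the comparison principle and depends
continuously on the data in the supremum norm.

The function $f$ drops steeply at each level $4^n$, and in the $n$th of a
sequence of small balls the solution just touches this level. A tiny perturbation
there has an effect of definite size, which in turn perturbs ball $n-1$. The
local mechanism is the known nonuniqueness for Heaviside nonlinearities; see,
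e.g., \cite{GH}.

\subsection{The nonlinearity}
Let $L_n=4^n$ for $n\ge1$, and $\Lambda=30000$. Fix a smooth nondecreasing
function $f_0$ with $f_0(r)=r^3$ for $r\le1$ and
$f_0=L_n^3+\Lambda\sum_{j\le n}L_j^3$ on $[L_n-1,3L_n]$. Given numbers
$\eps_n\in(0,\frac12]$, let $\chi_n$ be smooth and nondecreasing, equal to $0$
below $L_n-\eps_n$ and to $1$ above $L_n$. Set
$f=f_0-\Lambda\sum_nL_n^3\chi_n$. Then
\begin{equation}\label{eq:f}
\begin{gathered}
f=L_n^3\ \text{on }[L_n,3L_n],\qquad
f=(\Lambda+1)L_n^3\ \text{on }[L_n-1,L_n-\eps_n],\\
f\ge L_n^3\ \text{on }[L_n-1,L_{n+1}],\qquad
0\le f\le(\Lambda+1)L_n^3\ \text{on }[0,3L_n].
\end{gathered}
\end{equation}
In particular, \GFHN{} holds. The $\eps_n$ will be chosen last, and no constant
below depends on them.

\subsection{A solution that touches the levels}
Fix disjoint closed balls $\overline{B}(x_n,2d_n)\subset\Om$. For large $R_n$, put
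$\tau_n=R_n^{-4}L_n^{-2}$, and near $x_n$ use the variables $s=t/\tau_n$ and
$\xi=(x-x_n)/\sqrt{\tau_n}$. The $n$th \emph{cell} $\{\abs{\xi}<R_n\}$ is a ball
of radius $1/(R_nL_n)$. We choose the $R_n$ successively, so large that this
radius is at most $d_n$, that $\tau_1\le T/2$ and $\tau_{n+1}\le\tau_n/400$, and
that the estimates below hold. These choices do not depend on the integer $N$
introduced next.

For $a\in[-\frac14,\frac14]^N$, let $v$ solve \eqref{eq:heat} with data
\[
v_0=L_n\bigl(1+a_n+R_n^{-4}\abs{\xi}^4\bigr)\quad\text{on cell }n\le N,\qquad
v_0=0\quad\text{elsewhere}.
\]
The norms $\norm{v_0}_1$ and $\norm{v_0}_2$ are bounded by an absolute constant.
Moreover, $v$ lies between $0$ and the solution of the heat equation in $\R^3$
with data $v_0$. On cell $n\le N$ and for $t\le\tau_n$, this gives
\[
0\le v\le\tfrac94L_n+C\sup_{t\le\tau_n}t^{-3/2}e^{-d_n^2/(4t)}\le3L_n.
\]

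There, write $v=L_n(1+a_n+R_n^{-4}U)$, so that $U_s-\Delta_\xi U=-f(v)/L_n^3$.
Compare $U$ with
\[
U_*=\abs{\xi}^4+20s\abs{\xi}^2+60s^2-s,\qquad(\partial_s-\Delta_\xi)U_*=-1.
\]
The difference $E=U-U_*$ vanishes at $s=0$. On the cell, for $s\le1$, it
satisfies $\abs{E}\le CR_n^4$ and $\abs{E_s-\Delta_\xi E}\le\Lambda$. The maximum
principle gives
\[
\abs{E}\le\Lambda s+CR_n^4\sum_{k,\pm}\exp\bigl(s\pm\xi_k-R_n/\sqrt3\bigr),
\]
where $k=1,2,3$ indexes the components of $\xi$. Hence
$\abs{E}\le\Lambda+1$ on
\[
Q_n=\{0\le s\le1,\ \abs{\xi}\le R_n/2\},
\]
and $-\Lambda-2\le\min_{Q_n}U\le0$. So the continuous function
$a\mapsto\min_{Q_n}v-L_n$ has the sign of $a_n$ on the faces $a_n=\pm\frac14$. By
the Poincar\'e--Miranda theorem \cite{Kul}, these $N$ functions have a common
zero. We fix such an $a$, so that
\[
\min_{Q_n}v=L_n\qquad(n\le N).
\]

Now $f(v)=L_n^3$ on $Q_n$. Thus $E$ solves the heat equation on $Q_n$, vanishes
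initially, and is bounded by $\Lambda+1$. By the same type of barrier and
interior estimates, $E$ and its derivatives tend to zero on bounded sets as
$R_n\to\infty$. The only minimum point of $U_*$ for $0\le s\le1$ is
$(1/120,0)$, and $U\ge\abs{\xi}^4-\Lambda-2$ on $Q_n$. So for large $R_n$, the
minimum of $U$ over $Q_n$ is attained at a point $(s_*,\xi_*)$ with
$1/200\le s_*\le1/2$ and $\abs{\xi_*}\le1$. At this point $\nabla_\xi U=0$. For
$s\le1$ and $\abs{\xi}\le2$ we have $\abs{U_s}\le200$ and
$\abs{\nabla^2_\xi U}\le100$ in operator norm. With $s'=s-s_*$ and
$\xi'=\xi-\xi_*$, Taylor's formula yields
\begin{equation}\label{eq:touch}
v\le L_n+250\,L_nR_n^{-4}s'\qquad\text{for }\abs{\xi'}^2\le s'\le\tfrac12.
\end{equation}

\subsection{Amplification in one cell}
Let $z$ solve \eqref{eq:heat} with data $v_0-1/N$. Then $z\ge-1$ and
$p:=v-z\ge0$. Set $Q_n'=Q_n\cap\{s\ge1/200\}$ and
\[
\psi=\bigl(1-\abs{\xi'}^2/s'\bigr)_+,\qquad q=2250\,s'\psi^2.
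\]
We claim that, for $n\le N$,
\begin{equation}\label{eq:amplify}
p\ge\eps_n\ \text{on }Q_n'\quad\Longrightarrow\quad
p\ge L_nR_n^{-4}q\ \text{ for }0<s'\le\tfrac12,\ \abs{\xi'}\le1.
\end{equation}
On this cylinder consider $\bar z=v-\eps_n-L_nR_n^{-4}q$, which takes values in
$[L_n-1,3L_n]$ for large $R_n$. On the parabolic boundary $q=0$, so $\bar z\ge z$
there. The derivatives $q_s$ and $\nabla^2_\xi q$ are bounded, and a.e.
\begin{align*}
\bar z_t-\Delta\bar z+f(\bar z)&=f(\bar z)-L_n^3-L_n^3(q_s-\Delta_\xi q),\\
q_s-\Delta_\xi q&=2250\,(22\psi-\psi^2-8)\,\mathbf 1_{\{\psi>0\}}.
\end{align*}
Where $\psi\le\frac13$, we have $q_s-\Delta_\xi q\le0$ and $f(\bar z)\ge L_n^3$.
Where $\psi>\frac13$, we have $q\ge250s'$, so $\bar z\le L_n-\eps_n$ by
\eqref{eq:touch}. There $f(\bar z)=(\Lambda+1)L_n^3$ by \eqref{eq:f}, while
$q_s-\Delta_\xi q\le2250\cdot13\le\Lambda$. Thus $\bar z$ is a supersolution, so
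$z\le\bar z$, and \eqref{eq:amplify} follows.

\subsection{Concluding the proof of Theorem \ref{thm:example}}
Since $f-f_0$ is nonincreasing,
\[
p_t-\Delta p=f(z)-f(v)\ge f_0(z)-f_0(v).
\]
For $t\ge\tau_n/2$ we have $-1\le z\le v\le C\tau_n^{-3/2}$, and so
$p_t-\Delta p\ge-C_np$. The conclusion of \eqref{eq:amplify} at $s'=\frac12$
gives a time in $[\tau_n/2,\tau_n]$ at which the integral of $p$ over cell $n$ is
at least a positive constant depending only on $n$. The Dirichlet heat kernel
has a positive lower bound on compact subsets of $(0,T]\times\Om\times\Om$, and
$t\ge2\tau_n$ on $Q_{n-1}'$. Hence there are $\gamma_0,\gamma_1,\ldots>0$,
independent of $N$ and of $(\eps_n)$, such that
\[
p\ge\eps_n\ \text{on }Q_n'\quad\Longrightarrow\quad
\begin{cases}
p\ge\gamma_{n-1}\ \text{on }Q_{n-1}',&2\le n\le N,\\
\int_\Om p(T)\,dx\ge\gamma_0,&n=1.
\end{cases}
\]
Starting instead from $p(0)=1/N$ and $-1\le z\le v\le3L_N$, the same reasoning
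gives $p\ge\gamma_N'$ on $Q_N'$, with $\gamma_N'>0$ independent of $(\eps_n)$.

Now choose $\eps_n=\min\{\gamma_n,\gamma_n',\frac12\}$, which fixes $f$. Denote
the solutions constructed above by $v^N,z^N$. Descending induction from $n=N$
gives
\begin{equation}\label{eq:gap}
\int_\Om\bigl(v^N-z^N\bigr)(T)\,dx\ge\gamma_0\qquad\text{for every }N.
\end{equation}
By the energy inequality for \eqref{eq:heat}, all the paths $(v^N,0)$ and
$(z^N,0)$ lie in one set $\cB_R$. Each of their coordinates is equicontinuous, by
\eqref{eq:b}. By the Arzel\`a--Ascoli theorem and Lemma \ref{lem:cont}, both
sequences converge in $\cC$ to solutions along a common subsequence. The two
limits have the same initial value, since $v^N(0)-z^N(0)=1/N$. They are
different, since \eqref{eq:gap} is preserved under weak convergence in $L^2$.
\qed

\begin{thebibliography}{99}

\bibitem{BK06}
M.~Bendahmane and K.~H.~Karlsen.
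Analysis of a class of degenerate reaction-diffusion systems and the bidomain
model of cardiac tissue.
\emph{Netw. Heterog. Media} 1 (2006), 185--218.

\bibitem{BK}
M.~Bendahmane and K.~H.~Karlsen.
Stochastically forced cardiac bidomain model.
arXiv:1803.08537 (2018). Journal version: \emph{Stochastic Process. Appl.} 129
(2019), 5312--5363.

\bibitem{Ben}
A.~Bensoussan.
Stochastic Navier--Stokes equations.
\emph{Acta Appl. Math.} 38 (1995), 267--304.

\bibitem{BCP}
Y.~Bourgault, Y.~Coudi\`ere, and C.~Pierre.
Existence and uniqueness of the solution for the bidomain model used in cardiac
electrophysiology.
\emph{Nonlinear Anal. Real World Appl.} 10 (2009), 458--482.

\bibitem{CS}
P.~Colli Franzone and G.~Savar\'e.
Degenerate evolution systems modeling the cardiac electric field at micro- and
macroscopic level.
In \emph{Evolution Equations, Semigroups and Functional Analysis},
Birkh\"auser, 2002, 49--78.

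\bibitem{DZ}
G.~Da Prato and J.~Zabczyk.
\emph{Stochastic Equations in Infinite Dimensions}, 2nd ed.
Cambridge University Press, 2014.

\bibitem{DGT}
A.~Debussche, N.~Glatt-Holtz, and R.~Temam.
Local martingale and pathwise solutions for an abstract fluids model.
\emph{Phys. D} 240 (2011), 1123--1144.

\bibitem{FG}
F.~Flandoli and D.~Gatarek.
Martingale and stationary solutions for stochastic Navier--Stokes equations.
\emph{Probab. Theory Related Fields} 102 (1995), 367--391.

\bibitem{GH}
R.~Gianni and J.~Hulshof.
The semilinear heat equation with a Heaviside source term.
\emph{European J. Appl. Math.} 3 (1992), 367--379.

\bibitem{GK}
I.~Gy\"ongy and N.~Krylov.
Existence of strong solutions for It\^o's stochastic equations via
approximations.
\emph{Probab. Theory Related Fields} 105 (1996), 143--158.

\bibitem{GS}
I.~Gy\"ongy and D.~\v{S}i\v{s}ka.
It\^o formula for processes taking values in intersection of finitely many Banach
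spaces.
\emph{Stoch. Partial Differ. Equ. Anal. Comput.} 5 (2017), 428--455.

\bibitem{HHS}
M.~Hieber, A.~Hussein, and M.~Saal.
Global strong well-posedness of the stochastic bidomain equations with
FitzHugh--Nagumo transport.
arXiv:2002.03960 (2020).

\bibitem{HS}
M.~Hofmanov\'a and J.~Seidler.
On weak solutions of stochastic differential equations.
\emph{Stoch. Anal. Appl.} 30 (2012), 100--121.

\bibitem{Hopf}
E.~Hopf.
\"Uber die Anfangswertaufgabe f\"ur die hydrodynamischen Grundgleichungen.
\emph{Math. Nachr.} 4 (1951), 213--231.

\bibitem{Jak}
A.~Jakubowski.
The almost sure Skorokhod representation for subsequences in nonmetric spaces.
\emph{Theory Probab. Appl.} 42 (1997), 167--174.

\bibitem{Kal}
O.~Kallenberg.
\emph{Foundations of Modern Probability}, 2nd ed.
Springer, 2002.

\bibitem{KMS}
O.~Kapustyan, O.~Misiats, and O.~Stanzhytskyi.
Strong solutions and asymptotic behavior of bidomain equations with random noise.
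arXiv:2111.06485 (2021).

\bibitem{Kul}
W.~Kulpa.
The Poincar\'e--Miranda theorem.
\emph{Amer. Math. Monthly} 104 (1997), 545--550.

\bibitem{KW}
K.~Kunisch and M.~Wagner.
Optimal control of the bidomain system (II): uniqueness and regularity theorems
for weak solutions.
\emph{Ann. Mat. Pura Appl.} 192 (2013), 951--986.

\bibitem{KP}
T.~G.~Kurtz and P.~Protter.
Weak limit theorems for stochastic integrals and stochastic differential
equations.
\emph{Ann. Probab.} 19 (1991), 1035--1070.

\bibitem{LR}
W.~Liu and M.~R\"ockner.
SPDE in Hilbert space with locally monotone coefficients.
\emph{J. Funct. Anal.} 259 (2010), 2902--2922.

\bibitem{RSZ}
M.~R\"ockner, S.~Shang, and T.~Zhang.
Well-posedness of stochastic partial differential equations with fully local
monotone coefficients.
arXiv:2206.01107 (2022).

\bibitem{Sch}
B.~Schmalfuss.
Qualitative properties for the stochastic Navier--Stokes equation.
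\emph{Nonlinear Anal.} 28 (1997), 1545--1563.

\bibitem{Sko}
A.~V.~Skorokhod.
\emph{Studies in the Theory of Random Processes}.
Addison-Wesley, 1965.

\bibitem{Tung}
L.~Tung.
\emph{A bi-domain model for describing ischemic myocardial D-C potentials}.
PhD thesis, MIT, 1978.

\end{thebibliography}

\end{document}
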